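\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\coreg}{\operatorname{coreg}}
\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\cbir}{c_{\rm bir}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
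\numberwithin{equation}{section}

\begin{document}

\title{Dual complexes of small birational complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mauri and Moraga on dual complexes of
log Calabi--Yau pairs whose birational complexity is less than their dimension.
The original statement fails for some pairs of positive coregularity and index
greater than one. We prove it in index one and in coregularity zero, and find
the optimal bound valid for all pairs. When the dual complex is a PL manifold,
we show that it is a PL sphere or a PL disk, in every dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The boundary of a projective toric variety has the combinatorics of a sphere.
It is natural to ask how much of this survives for other log Calabi--Yau pairs.

\begin{definition}
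A projective log canonical pair $(X,B)$, with $B$ an effective $\rr$-divisor,
is \emph{log Calabi--Yau} if $K_X+B\sim_\rr 0$.
\end{definition}

The dual complex $\D(X,B)$ records the intersections among the components of
the reduced boundary of a dlt modification. Koll\'ar and Xu asked whether it is
always a finite quotient of a sphere \cite[Question 4]{KX16}. Mauri and Moraga
\cite{MM24} approached this question through a numerical invariant.

\subsection{Birational complexity}
Write $|B|$ for the sum of the coefficients of $B$. The \emph{complexity}
\[
c(X,B):=\dim X+\rank\Cl(X)_\qq-|B|
\]
is non-negative, and $X$ is toric when it vanishes \cite{BMSZ18}. Its infimum
over all crepant models of $(X,B)$ is the \emph{birational complexity}
$\cbir(X,B)$.

The main theorem of Mauri and Moraga \cite[Theorem 1.14]{MM24} asserts that
$\D(X,B)$ is a union of two collapsible subcomplexes whenever
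$\cbir(X,B)<\dim X$. \emph{In this generality the statement is false.}
Example~\ref{ex:product} gives a fourfold pair of complexity $3$ whose dual
complex is the real projective plane, and Example~\ref{ex:reduced} shows that
assuming $B$ reduced does not help. We therefore prove a corrected statement.

\subsection{Birational complexity and dual complexes}
Recall that the \emph{coregularity} is $\coreg(X,B):=\dim X-\dim\D(X,B)-1$.

\begin{theorem}\label{thm:main}
Suppose that an $n$-dimensional log Calabi--Yau pair $(X,B)$ satisfies one of
the following conditions:
\begin{enumerate}
\item $\cbir(X,B)<n$ and $K_X+B\sim 0$;
\item $\cbir(X,B)<n$ and $\coreg(X,B)=0$;
\item $|\lfloor B'\rfloor|>\rho(X')$ for some $\qq$-factorial crepant model
$(X',B')$;
\item $\cbir(X,B)<n-\coreg(X,B)$.
\end{enumerate}
Then $\D(X,B)$ has a triangulation that is a union of two collapsible
subcomplexes.
\end{theorem}

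Condition (4) is optimal in every coregularity, by Example~\ref{ex:product}.
Cases (2) and (3) hold for generalized pairs too. Under the sole assumption
$\cbir(X,B)<n$, Theorem~\ref{thm:units} isolates the only way in which the
conclusion can fail.

\begin{theorem}\label{thm:manifold}
In the setting of Theorem~\ref{thm:main}, suppose that $\D(X,B)$ is a PL
manifold of dimension $k$, possibly with boundary. Then it is PL-homeomorphic
to the sphere $S^k$ or to the disk $D^k$.
\end{theorem}

This is the corrected form of \cite[Theorem 1.15]{MM24}. The argument there
uses the Poincar\'e conjecture, and yields only a topological sphere for $k=4$.
Ours needs neither the conjecture nor the exception.

\subsection{Ample divisors in the boundary}
The proof in \cite{MM24} constructs a dlt model and a fibration such that a
proper part of the reduced boundary supports a relatively ample divisor, and
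\emph{every lc center dominates the base}. The construction starts from the
structure theorems of \cite{KX16,FS23}. It proceeds by induction on the
dimension, using the canonical bundle formula for generalized pairs and the
two-ray game to lift modifications of the base.

Our observation is that the condition on lc centers is not needed, so one can
stop at the first Mori fiber space and never examine its base. Low complexity
gives a linear relation among boundary components. We choose a reduced component
$E$ occurring in it and run a $(-E)$-MMP. The relation forces a second component
to be horizontal, and any $\qq$-factorial dlt modification of the outcome
already carries the required ample divisor. The structure theorems, the
induction, the canonical bundle formula and the two-ray game all disappear, as
does the need for a model attaining $\cbir$.

The individual steps have precedents. Lemma~\ref{lem:ample} is the collapsing
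argument of \cite{dFKX17} and \cite[Paragraph 22]{KX16}, in the form used in
\cite[\S 7]{MM24}. Ample divisors are lifted to dlt modifications as in
\cite[Lemmas 2.17--2.19]{MM24}. A linear relation is used to produce two
horizontal components in \cite[\S 8]{MM24}, in the study of effective cones.
We use no result of \cite{MM24}. In related work, Zhu \cite{Zhu26} uses the
quasi-Albanese morphism to describe the dual complex of a finite cover as a
join, up to homotopy.

The geometric inputs for cases (1)--(3) are Propositions~\ref{prop:mmp}
and~\ref{prop:collapse} below. Case (4), which does not appear in \cite{MM24},
also uses an inequality of Moraga and Svaldi \cite{MS25}.

\section{Preliminaries}

This section fixes notation, states the results that we quote, and proves a
topological lemma. The ground field is algebraically closed of characteristic
zero. All pairs, including crepant models, are projective with effective
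boundary. We write $\{B\}:=B-\lfloor B\rfloor$.

\subsection{Generalized singularities}
We use generalized pairs $(X,B,\M)$, and the abbreviations glc and gdlt, as in
\cite{BZ16,FS23}. A glc pair is \emph{log Calabi--Yau} if
$K_X+B+\M_X\sim_\rr0$. The proof never creates a nef part, so a reader
interested in ordinary pairs may set $\M=0$ throughout.

If $X$ is $\qq$-factorial, then $\M_X$ is pseudo-effective, being the
push-forward of a nef divisor. If moreover $(X,B,\M)$ is gdlt, then
$(X,\Gamma,\M)$ is gdlt and $(X,\Gamma)$ is dlt for all $0\leq\Gamma\leq B$.
The glc centers of a gdlt pair are the strata of $\lfloor B\rfloor$. A center of
codimension $k$ lies on exactly $k$ components of $\lfloor B\rfloor$, and on no
component of $\{B\}$.

The next facts are consequences of \cite{BCHM10}; see
\cite[Lemmas 4.4 and 4.5]{BZ16}, \cite[Theorem 2.9]{FS23} and
\cite[\S 3.2]{MS25}.

\begin{proposition}\label{prop:mmp}
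Let $(X,B,\M)$ be a glc pair.
\begin{enumerate}
\item It has a $\qq$-factorial gdlt modification, that is, a crepant birational
morphism from a $\qq$-factorial gdlt pair whose exceptional divisors all have
coefficient one in the boundary. Any given glc place can be made a divisor on
such a modification.
\item Suppose that it is $\qq$-factorial and gdlt, and that $K_X+B+\M_X$ is not
pseudo-effective over a variety $Z$. Then the $(K_X+B+\M_X)$-MMP over $Z$ with
scaling of a relatively ample divisor ends with a Mori fiber space. All pairs
occurring in it are $\qq$-factorial and gdlt.
\end{enumerate}
\end{proposition}

\subsection{Dual complexes}
Let $(Y,\Gamma)$ be dlt with $\Gamma$ reduced. The regular $\Delta$-complex
$\D(\Gamma)$ has one $k$-cell for each irreducible component of an intersection
of $k+1$ components of $\Gamma$. For a generalized log Calabi--Yau pair,
$\D(X,B,\M)$ is the PL-homeomorphism type of $\D(\lfloor B_Y\rfloor)$, where
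$(Y,B_Y,\M)$ is any $\qq$-factorial gdlt crepant model. It does not depend on
the model; see \cite[Proposition 11]{dFKX17} and \cite{FS23}. The coregularity
is the smallest dimension of a glc center on such a model, or $\dim X$ if there
is none.

\begin{proposition}[{\cite[Theorem 19]{dFKX17}, \cite[Proposition 24]{KX16}}]
\label{prop:collapse}
Let $(Y,\Gamma)$ be a $\qq$-factorial dlt pair with $\Gamma$ reduced. Consider a
$(K_Y+\Gamma)$-negative extremal ray on which some component of $\Gamma$ is
positive.
\begin{enumerate}
\item If the ray defines a divisorial contraction or a flip $\phi$, then
$\D(\Gamma)$ collapses to $\D(\phi_*\Gamma)$.
\item If the ray defines a Mori fiber space, then $\D(\Gamma)$ is collapsible.
\end{enumerate}
\end{proposition}

\subsection{Complexity}
A gdlt modification does not increase the complexity: each exceptional divisor
adds one to $|B|$, and at most one to the rank of the class group. The following
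non-negativity of the orbifold complexity is used only in
Section~\ref{sec:coreg}.

\begin{proposition}[{\cite[Theorem 3]{MS25}}]\label{prop:orbifold}
Let $(V,B_V)$ be a log Calabi--Yau pair with rational coefficients. Suppose that
\[
B_V=\sum_P\Big(1-\frac1{m_P}\Big)P+\sum_{j\in J}b_jD_j,
\]
where $P$ runs over the prime divisors, the $m_P$ are positive integers, the
$b_j$ are positive, and the $D_j$ are non-zero effective $\qq$-divisors with
$m_P\coeff_P(D_j)\in\zz$ for all $P$. If the $D_j$ span a subspace of dimension
$r$ in $\Cl(V)_\qq$, then $\sum_{j\in J} b_j\leq\dim V+r$.
\end{proposition}

\subsection{PL spheres}
For a vertex $v$ of a finite regular $\Delta$-complex $K$, let $K\setminus v$ be
the subcomplex of cells not containing $v$.

\begin{definition}
The complex $K$ is \emph{almost collapsible} if either $K$ or some
$K\setminus v$ is collapsible. We call $\D(X,B,\M)$ almost collapsible if it has
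an almost collapsible representative.
\end{definition}

\begin{lemma}\label{lem:PL}
The barycentric subdivision of an almost collapsible complex $K$ is a union of
two collapsible subcomplexes. If $K$ is moreover a PL manifold of dimension $k$,
then it is PL-homeomorphic to $S^k$ or $D^k$.
\end{lemma}

\begin{proof}
Collapsibility passes to barycentric subdivisions. In a PL manifold, a regular
neighborhood of a collapsible subcomplex is a PL disk
\cite[Corollary 3.27]{RS82}. This settles the case where $K$ is collapsible, so
assume that $L:=K\setminus v$ is collapsible.

Let $\lambda\colon K\to[0,1]$ be affine on each cell, equal to $1$ at $v$ and to
$0$ at the other vertices. Fix a small $\epsilon>0$. Form the barycentric
subdivision $K'$, placing the center of each cell $\sigma\supsetneq v$ on the
level $\lambda=\epsilon$. Then $K'$ is the union of the subcomplexes
\[
C:=\{\lambda\geq\epsilon\}\qquad\text{and}\qquad N:=\{\lambda\leq\epsilon\}.
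\]
The first is the closed star of $v$. It is a cone, hence collapsible. From $N$,
delete the centers of the cells $\sigma\supsetneq v$ in order of increasing
dimension. When the center of $\sigma$ is deleted, its link is a cone with apex
the center of the face of $\sigma$ opposite to $v$. Each deletion is therefore a
collapse. Thus $N$ collapses to the subdivision of $L$, and is collapsible.

Now let $K$ be a PL manifold. The star $C$ and the regular neighborhood $N$ of
$L$ are PL $k$-disks. Their intersection is the link of $v$, and lies in the
boundary of each. If $v$ is an interior point, the link is a $(k-1)$-sphere, so
it equals both boundaries and $K$ is a PL sphere. Otherwise the link is a
$(k-1)$-disk, and $K$ is a PL disk by \cite[Corollary 3.16]{RS82}.
\end{proof}

\section{Ample divisors in the boundary}

This section contains the geometric part of the proof. Note that the first lemma
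imposes no condition on the position of the strata over $Z$.

\begin{lemma}\label{lem:ample}
Let $(Y,\Gamma)$ be a $\qq$-factorial dlt pair with $\Gamma$ reduced, and let
$Y\to Z$ be a fibration. Assume that $\Gamma$ supports an effective divisor $A$
that is ample over $Z$, and that $K_Y+\Gamma$ is not pseudo-effective over $Z$.
Then $\D(\Gamma)$ is collapsible.
\end{lemma}

\begin{proof}
Run the $(K_Y+\Gamma)$-MMP over $Z$ with scaling of $A$. It ends with a Mori
fiber space. Each of its extremal rays, including the last, is negative on
$K_{Y_i}+\Gamma_i$ and trivial on $K_{Y_i}+\Gamma_i+t_iA_i$ for some $t_i>0$.
So it is positive on $A_i$, hence on a component of $\Gamma_i$. Apply
Proposition~\ref{prop:collapse} at every step.
\end{proof}

\begin{theorem}\label{thm:key}
Let $(X,B,\M)$ be a $\qq$-factorial gdlt log Calabi--Yau pair, and let $E$ be a
component of $\lfloor B\rfloor$. If $-K_X-(1+\epsilon)E$ is pseudo-effective for
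some $\epsilon>0$, then $\D(X,B,\M)$ is almost collapsible.
\end{theorem}

\begin{proof}
The divisor $K_X+B-E+\M_X\equiv-E$ is not pseudo-effective, so its MMP with
scaling ends with a Mori fiber space $g\colon X'\to Z$. Denote push-forwards to
$X'$ by a prime. Then $(X',B',\M)$ is a crepant model of $(X,B,\M)$, the pair
$(X',B'-E',\M)$ is gdlt, and $E'$ is $g$-ample. Since $\rho(X'/Z)=1$ and
$\dim Z<\dim X'$, a pseudo-effective divisor on $X'$ is either ample or
numerically trivial over $Z$. By the hypothesis, $-(K_{X'}+E')$ is therefore
$g$-ample.

Let $S$ be a $g$-ample component of $\lfloor B'\rfloor-E'$ if there is one, and
let $S:=0$ otherwise. Set $\Gamma':=\lfloor B'\rfloor-S$. We claim that:
\begin{enumerate}
\item[(i)] $\Gamma'$ is $g$-ample;
\item[(ii)] $-(K_{X'}+\Gamma')$ is $g$-ample;
\item[(iii)] $\Gamma'$ contains every glc center of $(X',B',\M)$ of codimension
at least two.
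\end{enumerate}
Property (i) holds because $\Gamma'\geq E'$. For (ii), if $S\neq0$ we have
$-(K_{X'}+\Gamma')\equiv S+\{B'\}+\M_{X'}$, while if $S=0$ we have
$\Gamma'\equiv E'$ over $Z$. For (iii), a center not contained in $E'$ is a
center of the gdlt pair $(X',B'-E',\M)$. It lies on at least two components of
$\lfloor B'\rfloor$, and at most one of them is $S$.

Let $\pi\colon(Y,B_Y,\M)\to(X',B',\M)$ be any $\qq$-factorial gdlt modification,
and set $\Gamma:=\lfloor B_Y\rfloor-\pi_*^{-1}S$. By (iii), the support of
$\pi^*\Gamma'$ contains every exceptional divisor, so it equals $\Gamma$. Take
an ample divisor $H$ on $Y$. As $X'$ is $\qq$-factorial, we can form
$H-\pi^*\pi_*H$, which is exceptional and $\pi$-ample. By (i), for small
rational $\delta>0$ the divisor
\[
A:=\pi^*\Gamma'+\delta(H-\pi^*\pi_*H)
\]
is ample over $Z$, effective, and supported on $\Gamma$. By (ii), $K_Y+\Gamma$
is not pseudo-effective over $Z$, since its push-forward is not.
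Lemma~\ref{lem:ample} shows that $\D(\Gamma)$ is collapsible. This complex is
$\D(\lfloor B_Y\rfloor)$ with at most one vertex deleted.
\end{proof}

\begin{corollary}\label{cor:relation}
Let $(X,B,\M)$ be a $\qq$-factorial generalized log Calabi--Yau pair. Let
$R\equiv0$ be a divisor whose negative part is supported on $\supp B$. If
$\ord_E(R)>0$ for some glc place $E$, then $\D(X,B,\M)$ is almost collapsible.
\end{corollary}

\begin{proof}
Pull $R$ back to a $\qq$-factorial gdlt modification on which $E$ is a divisor.
The hypotheses persist, because the exceptional divisors lie in the boundary.
On this model, take $t>0$ small and put $\epsilon:=t\ord_E(R)$. Then
$B+tR\geq(1+\epsilon)E$. Since $-K_X\equiv B+tR+\M_X$, Theorem~\ref{thm:key}
applies.
\end{proof}

\section{Dual complexes of small birational complexity}

We now use the complexity to find the divisor $R$.

\begin{definition}
A \emph{unit} of a gdlt pair $(X,B,\M)$ is a non-zero rational function whose
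divisor is supported on $\supp B$. A non-constant unit is \emph{fractional} if
its divisor is supported on $\supp\{B\}$ and its restriction to each glc center
is non-constant.
\end{definition}

The restrictions are defined and non-zero, since $\supp\{B\}$ contains no glc
center.

\begin{theorem}\label{thm:units}
Let $(X,B,\M)$ be a $\qq$-factorial gdlt log Calabi--Yau pair with
$|B|>\rank\Cl(X)_\qq$, that is, of complexity less than $\dim X$. Then it has a
non-constant unit. Moreover, $\D(X,B,\M)$ is almost collapsible unless every
non-constant unit is fractional. In particular, it is almost collapsible if $B$
is reduced or if the coregularity is zero.
\end{theorem}

\begin{proof}
The divisor $B$ has more than $\rank\Cl(X)_\qq$ components. A linear relation
among them gives a non-constant unit.

Let $f$ be a non-constant unit that is not fractional. If $f$ has a zero or a
pole along a component $E$ of $\lfloor B\rfloor$, apply
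Corollary~\ref{cor:relation} to $R=\pm\ddiv(f)$. Otherwise, $f$ restricts to a
constant $a$ on some glc center $V$. Then $f-a$ vanishes on $V$ and has the same
poles as $f$. Apply Corollary~\ref{cor:relation} to $R=\ddiv(f-a)$ and a glc
place with center $V$.

Finally, no unit is fractional if $\{B\}=0$ or if some glc center is a point.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:manifold} in cases
{\rm (1)--(3)}]
By Lemma~\ref{lem:PL}, it is enough to show that the dual complex is almost
collapsible.

In cases (1) and (2), choose a crepant model of complexity less than $n$, and
replace it by a $\qq$-factorial dlt modification. In case (1) all log
discrepancies are integers, so its boundary is reduced. In case (2) it has
coregularity zero. Either way, Theorem~\ref{thm:units} applies.

In case (3), there is a non-zero divisor $R\equiv0$ supported on
$\lfloor B'\rfloor$. Apply Corollary~\ref{cor:relation} to $R$ or $-R$.
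\end{proof}

The proofs of (2) and (3) apply without change to generalized pairs.

\section{Birational complexity and coregularity}\label{sec:coreg}

It remains to bound the complexity in the situation left open by
Theorem~\ref{thm:units}.

\begin{proposition}\label{prop:coreg}
Let $(X,B)$ be a $\qq$-factorial dlt log Calabi--Yau pair all of whose
non-constant units are fractional. Then $c(X,B)\geq\dim X-\coreg(X,B)$.
\end{proposition}

\begin{proof}
An expression of $K_X+B$ as a real combination of principal divisors is a
solution of a rational linear system. So $B$ is a limit of rational
log Calabi--Yau boundaries with the same support and reduced part. Near $B$,
these are dlt with the same lc centers. Hence we may assume that
$B=\sum_{i\in I}b_iB_i$ has rational coefficients.

Let $V$ be an lc center of dimension $\coreg(X,B)$, with $V=X$ if the pair is
klt. Let $J\subseteq I$ index the components of $\{B\}$ that meet $V$, and set
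$D_j:=B_j|_V$. Adjunction \cite[\S 4.2]{Kol13} gives a klt log Calabi--Yau pair
$(V,B_V)$.

We check, as in \cite{MS25}, that $B_V$ has the form required in
Proposition~\ref{prop:orbifold}. We descend to $V$ along a chain of lc centers,
showing that the fractional part of the boundary keeps this form. On $X$, take
all $m_P=1$. Let $W'\subset W$ be a codimension one step, and let $P\subset W'$
be a prime divisor. If $P$ is an lc center, it lies on no component of $\{B\}$,
and we put $m_P:=1$. Otherwise, by \cite[16.6--16.7]{Kol92}, there is a positive
integer $m$ such that $\operatorname{Diff}_{W'}(0)$ has coefficient $1-1/m$ at
$P$, and each prime divisor $Q\neq W'$ of $W$ through $P$ restricts to $W'$ with
coefficient $k_Q/m$ at $P$, where $k_Q\in\zz_{>0}$. As $P$ has boundary
coefficient less than one, no such $Q$ has coefficient one, and
$\sum_Q(1-1/m_Q)k_Q<1$. So at most one $Q$ has $m_Q>1$, and then $k_Q=1$. Put
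$m_P:=m\,m_Q$ if there is such a $Q$, and $m_P:=m$ otherwise. The required form
follows from the identity
\[
1-\frac1m+\frac1m\Big(1-\frac1{m_Q}\Big)=1-\frac1{m\,m_Q}.
\]

Let $u$ be the rank of the group of units modulo constants, so that
$u\geq|I|-\rank\Cl(X)_\qq$. Each unit $f$ gives a relation
\[
\sum_{j\in J}\ord_{B_j}(f)\,D_j=\ddiv(f|_V)\sim0.
\]
If $f$ is non-constant, then so is $f|_V$, and the relation is non-trivial.
Thus the $D_j$ span a subspace of dimension at most $|J|-u$.
Proposition~\ref{prop:orbifold} now gives
\[
|B|\leq|I|-|J|+\sum_{j\in J}b_j\leq|I|-u+\dim V\leq\rank\Cl(X)_\qq+\dim V.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:manifold} in case
{\rm (4)}]
Choose a $\qq$-factorial dlt crepant model of complexity less than
$n-\coreg(X,B)$. By Proposition~\ref{prop:coreg}, it has a non-constant unit
that is not fractional. Conclude by Theorem~\ref{thm:units} and
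Lemma~\ref{lem:PL}.
\end{proof}

\section{Examples and questions}

We show that the correction to \cite[Theorem 1.14]{MM24} is necessary. The first
example is a minor variant of \cite[Examples 9.1 and 9.6]{MM24}. There, a lower
bound for the birational complexity of such a product is deduced from the main
theorem. A direct computation contradicts that bound.

\begin{example}\label{ex:product}
Fix $m\geq3$ and $d\geq0$. Let $Y$ be the quotient of $(\pp^1)^m$ by the
inversion of all coordinates, and let $\Delta$ be the image of the toric
boundary. The fixed points are isolated and lie in the torus, so $(Y,\Delta)$ is
a $\qq$-factorial dlt log Calabi--Yau pair. The involution acts trivially on the
class group and exchanges the $2m$ boundary components in pairs. Hence
$\rank\Cl(Y)_\qq=|\Delta|=m$. It acts antipodally on the toric dual complex
$S^{m-1}$, so $\D(Y,\Delta)\simeq\pp^{m-1}_\rr$.

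Take distinct points $p_1,\dots,p_4\in\pp^1$ and set
\[
(X,B):=(Y,\Delta)\times\Big(\pp^1,\tfrac12(p_1+p_2+p_3+p_4)\Big)^d.
\]
This is a $\qq$-factorial dlt log Calabi--Yau pair of dimension $n=m+d$. Its
strata are the products of those of $\Delta$ with $(\pp^1)^d$. So it has
coregularity $d$ and dual complex $\pp^{m-1}_\rr$, while
\[
c(X,B)=(m+d)+(m+d)-(m+2d)=n-d.
\]
In a union of two contractible subcomplexes, cup products of classes of positive
degree vanish. The generator of $H^1(\pp^{m-1}_\rr,\zz/2)$ has non-zero square,
so no triangulation of $\D(X,B)$ is such a union.

For $d\geq1$, this contradicts \cite[Theorems 1.3, 1.14 and 1.15]{MM24}. For
every $d\geq0$, it shows that the inequality in Theorem~\ref{thm:main}(4) must
be strict.
\end{example}

The gap lies in the first paragraph of the proof of \cite[Theorem 7.1]{MM24}.
There, a $(K_{X'}+\lfloor B'\rfloor)$-MMP over a base $W$ is taken to end with a
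Mori fiber space whenever $\{B'\}\neq0$. For ordinary pairs this requires
$\{B'\}$ to dominate $W$. When it does, the conclusion is independent of the
complexity and goes back to \cite[Corollary 23]{KX16}. The rest of that proof
works with a model satisfying condition (3) of Theorem~\ref{thm:main}.

The next example shows that, in condition (1), the hypothesis $K_X+B\sim0$
cannot be weakened to $B$ being reduced.

\begin{example}\label{ex:reduced}
Take $d=1$ above. Let $G_i:=Y\times\{p_i\}$, and fix a component $S$ of
$\lfloor B\rfloor$. Let $F_i$ be the monomial valuation at the generic point of
$S\cap G_i$ with weight $1$ on $S$ and weight $2$ on $G_i$. Its log discrepancy
is $1\cdot0+2\cdot\frac12=1$. By \cite[Corollary 1.38]{Kol13}, there is a
crepant birational morphism from a $\qq$-factorial dlt pair
$(\tilde X,\tilde B)$ that extracts the $F_i$, and otherwise only lc places.

Let $G$ be the strict transform of $\sum G_i$, so that $\{\tilde B\}=\frac12G$.
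It is vertical over $\pp^1$ and omits the component $F_i$ of the fiber over
$p_i$, so it is very exceptional over $\pp^1$. For small $\epsilon>0$, the pair
$(\tilde X,\tilde B+\epsilon G)$ is dlt, and
$K_{\tilde X}+\tilde B+\epsilon G\sim_\rr\epsilon G$. By
\cite[Theorem 1.8]{Bir12}, its MMP over $\pp^1$ with scaling of an ample divisor
terminates and contracts $G$. The outcome is a crepant model of $(X,B)$ with
reduced boundary. It still has birational complexity less than $n$ and dual
complex $\pp^{m-1}_\rr$.
\end{example}

We end with a question about singular dual complexes.

\begin{question}
In the setting of Theorem~\ref{thm:key}, is $\D(X,B,\M)$ always PL-homeomorphic
to a cone or a suspension?
\end{question}

By Lemma~\ref{lem:PL}, the answer is yes when the dual complex is a PL manifold.

\end{document}
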